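\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Pl}{\mathcal P}
\newcommand{\Un}{\mathcal Z}
\DeclareMathOperator{\dist}{dist}

\title{Envy-free cake cutting with unequal shares\\ in polynomially many queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heirs, shareholders and partners seldom have equal claims on what they divide. In cake cutting with unequal shares, each of $n$ players has an integer demand, and a division is envy-free if nobody thinks that another player received more value per unit of demand. For equal shares, protocols with polynomially many queries have recently been found. Cloning extends them to unequal shares, but at a cost polynomial in the total demand $D$, which is exponential in the number of digits of the demands.

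We give a deterministic protocol that divides the whole cake without envy, using a number of Robertson--Webb queries polynomial in $n$, $\log D$ and the reciprocal of the smallest share. The players are assumed to value every interval positively. A short adversary argument shows that the dependence on the smallest share cannot be avoided. Hence, for three or more players of whom none is entitled to more than half of the cake, $\mathrm{poly}(n,\log D)$ queries suffice exactly when the smallest share is at least $1/\mathrm{poly}(n,\log D)$.
\end{abstract}

\section{Introduction}

A cake is a divisible good whose parts are valued differently by the $n$ players who share it. Unequal claims are expressed by positive integer demands $d_1,\dots,d_n$ with sum $D$. A division is \emph{proportional} if each player $i$ believes that she received at least the fraction $d_i/D$ of the cake. It is \emph{envy-free} if she believes that no other player received more per unit of demand than she did. The second property implies the first.

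Valuations are private. A protocol learns about them through the \emph{cut} and \emph{eval} queries of Robertson and Webb~\cite{RW98}, and its cost is the number of queries it asks.

Cseh and Fleiner~\cite{CF} proved that unequal shares are cheap for proportionality: $O(n\log D)$ queries suffice, which is polynomial in the length of the demands. At that time nothing similar was within reach for envy-freeness, where the best bound was a tower of exponents even for equal shares. That obstacle was removed in 2026. Our aim is to determine when envy-free division with unequal shares is also possible with polynomially many queries.

\subsection{Related work}

\textbf{Equal shares} Brams and Taylor~\cite{BT} gave a finite envy-free protocol for any number of players, and Aziz and Mackenzie~\cite{AM} gave the first bounded one. Ye and Bai~\cite{YB} reduced the bound to $n^{O(1)}2^n$, and Psomas~\cite{Pso} found a bounded protocol with a short proof. Mackenzie and Suzuki~\cite{MS} obtained a polynomial expected bound with randomization, which Farhadi and Hajiaghayi~\cite{FH} improved. Aziz~\cite{Aziz} gave a deterministic protocol with $O(n^6\log n)$ queries.

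\textbf{Unequal shares} For two players the two fairness notions coincide, and Cut Near-Halves~\cite{RW98} needs $O(\log D)$ queries. Robertson and Webb~\cite{RW97} gave an envy-free protocol for any number of players and arbitrary shares. It is finite, but its length depends on the valuations. For three or more players, the best bound we know in terms of the demands comes from cloning and is polynomial in $D$.

\textbf{Irrational demands} Brandl and Mackenzie~\cite{BM} proved that no bounded protocol exists if some share is irrational, even for proportionality. Some dependence on $D$ is thus unavoidable.

\textbf{Lower bounds} Envy-freeness with equal shares needs $\Omega(n^2)$ queries~\cite{Pro}. For proportionality, Cseh and Fleiner prove a lower bound logarithmic in $D$ on instances with very small shares. The bound in~\cite{BM} is $\Omega(\log\log D)$ for fixed $n$, and it holds for all demands without a common divisor.

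\textbf{Borrowed techniques} Our splitting lemma is the method of Alon and Graur~\cite{AG}, which Aziz adapted to queries and prescribed shares. Advantages that outweigh the unallocated cake come from~\cite{BT,AM}. Counting such advantages, creating a new one by an exchange, and choosing a scale at which no relevant number lies all appear in~\cite{Pso,Aziz}. Permanently discarding pairs of large reduced cost goes back to Tardos~\cite{Tar}. Shortest paths give envy-removing subsidies in~\cite{HS} and, with weights, in~\cite{Elm}. Mackenzie and Suzuki~\cite{MS} pay such subsidies in cake. Ramsey partitions~\cite{MRW} are a two-player ancestor of our Lemma~\ref{le:plates}. The adversary in Section~\ref{sec:lower} hides a point in a shrinking interval, in the spirit of~\cite{PW}.

\subsection{Our contribution}

Order the demands so that $d_1\le\dots\le d_n$, and let $\rho=D/d_1$ be the reciprocal of the smallest share. Section~\ref{sec:prel} fixes the model, and Section~\ref{sec:known} reviews what cloning gives. Section~\ref{sec:protocol} proves our main result.

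\begin{theorem}\label{th:main}
For all $n\ge2$ and all positive integer demands, there is a deterministic protocol that finds an envy-free division of the whole cake among hungry players with
\[
(n\rho\log D)^{O(1)}
\]
queries. The exponent is an absolute constant.
\end{theorem}

When the shares are within a polynomial factor of each other, this improves the dependence on $D$ exponentially and keeps the dependence on $n$ polynomial. The protocol is self-contained and does not call a protocol for equal shares.

In Section~\ref{sec:lower} we complement it with a lower bound of order $d_{n-1}/d_1$ for $n\ge3$. If $d_n\le D/2$, then $d_{n-1}/d_1\ge\rho/(2n)$. So for families of instances with $n\ge 3$ and no majority share, $\mathrm{poly}(n,\log D)$ queries suffice if and only if $\rho\le\mathrm{poly}(n,\log D)$.

\section{Preliminaries}\label{sec:prel}

The cake is $[0,1]$, and the players are $1,\dots,n$. Player $i$ has a finite nonatomic measure $\mu_i$. As in the general model of~\cite{CF} and the main theorem of~\cite{MS}, players are \emph{hungry}: every interval of positive length has positive value. A \emph{piece} is a finite union of intervals, and we ignore endpoints.

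\begin{definition}
A \emph{division} is a partition of the cake into pieces $X_1,\dots,X_n$. It is \emph{envy-free} if $\mu_i(X_i)/d_i\ge\mu_i(X_j)/d_j$ for all $i,j$.
\end{definition}

There are two kinds of queries.
\begin{itemize}
\item \emph{Eval query} $(i,x,y)$ returns $\mu_i([x,y])$.
\item \emph{Cut query} $(i,x,v)$ returns the point $y$ with $\mu_i([x,y])=v$, if there is one.
\end{itemize}
Computation between queries is free.

In our protocol all players evaluate the whole cake at the start, and they evaluate $[0,y]$ for every new cut point $y$. All values of all pieces formed so far are therefore known. Reading a piece from left to right, we can cut off a prefix of prescribed value to a prescribed player with $n+1$ queries. We call this operation a \emph{cut}. We write $x\pm\varepsilon$ for a number within $\varepsilon$ of $x$.

\begin{lemma}[after \cite{AG,Aziz}]\label{le:split}
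Let $Z$ be a piece, $c$ a player, $0<\beta<1$, and let $f_1,\dots,f_k\ge0$ have sum $1$. With $O(n^2k\log(nk/\beta))$ cuts we can partition $Z$ into $Z_1,\dots,Z_k$ so that
\[
\mu_i(Z_l)=(f_l\pm\beta)\mu_i(Z)\quad\text{for all }i,l,\qquad\text{and}\qquad \mu_c(Z_l)=f_l\,\mu_c(Z)\quad\text{for all }l.
\]
\end{lemma}

We call $Z_l$ an \emph{$f_l$-share of $Z$ with precision $\beta$}.

\begin{proof}
Normalize $\mu_i(Z)=1$. We maintain a partition of $Z$ into cells $C$ and numbers $x_{Cl}\ge0$ with $\sum_l x_{Cl}=1$ and $\sum_C x_{Cl}\mu_i(C)=f_l$. Initially $Z$ is the only cell. A cell is \emph{shared} if at least two of its numbers are positive.

In each step, cut every shared cell at the midpoints of all players and let the parts inherit its numbers. Then keep the cells that were not shared fixed, and move to a vertex of the feasible region. There is one equation for each free cell and $nk$ further equations. Hence the number of positive entries exceeds the number of cells by at most $nk$, and at most $nk$ cells are shared.

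After $q$ steps, every shared cell is worth at most $2^{-q}$ to everybody. For $q=\lceil\log_2(nk/\beta)\rceil$ their total value is at most $\beta$. Player $c$ then cuts each shared cell in the proportions $x_{Cl}$, using at most $nk$ cuts in all.
\end{proof}

\section{Known protocols}\label{sec:known}

\begin{theorem}[Aziz \cite{Aziz}]
With equal demands, $O(n^6\log n)$ queries suffice to find an envy-free division deterministically.
\end{theorem}

Replace player $i$ by $d_i$ identical clones and give her the union of their pieces. This yields an envy-free division with unequal shares in $O(D^6\log D)$ queries.

\begin{example}
For demands $2^m,2^m+1,2^m+2$, cloning uses a number of queries exponential in $m$, whereas Theorem~\ref{th:main} gives a polynomial in $m$. For demands $1,2^m,2^m$, Theorem~\ref{th:lower} shows that exponentially many queries are necessary.
\end{example}

The bounded protocols for equal shares repeatedly pass whole pieces along cycles of players. With unequal demands this step is not available, since a piece made for one player has the wrong size for the next. Clones restore it, but there are too many of them.

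\section{Our protocol}\label{sec:protocol}

We put the cake on polynomially many \emph{plates}. Each plate has a fixed integer size, and each player will receive plates whose total size is exactly proportional to her demand. The sizes are chosen so that every large set of plates has subsets of all intermediate sizes. Players can then make exact exchanges along cycles, whichever plates they hold.

The protocol keeps a graph that joins each player to the plates she considers nearly best in value per unit of size. Every round either finishes or permanently deletes an edge of this graph. Groups of players that have gained a safe advantage over each other continue separately.

\subsection{The plates}

For a set $Y$ of plates with sizes $s_p$, write $s(Y)=\sum_{p\in Y}s_p$.

\begin{lemma}\label{le:plates}
Let $Q\ge1$ and $D\ge2$ be integers, and let $M=10^6Q^2D$. There are $N=O(Q^4\log^5M)$ plates with integer sizes in $(M,2M]$ and total size divisible by $D$, and an integer $W$ with $4M\le W\le 2MN/Q$, such that the following holds.
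\begin{itemize}
\item[(R)] For every integer $\tau\ge W$, every set of plates of size at least $\tau+W$ has a subset of size exactly $\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
Put
\[
r=\lceil\log_2(8QM)\rceil,\qquad \eta=\frac1{700Q\ln 2M},\qquad a=\lceil\eta^{-2}\ln2M\rceil,\qquad a'=2ra+2.
\]
Note that $\eta M\ge1$. Let $\|x\|$ be the distance from $x$ to the nearest integer.

Draw $x_1,\dots,x_{4Qr}$ independently and uniformly from the primes in $(M,2M]$. There are at least $M/(3\ln2M)$ such primes~\cite{Fin}. Given an index $u$ and an integer $0<k<x_u$, call an index $v\ne u$ \emph{bad} if $\|kx_v/x_u\|<\eta$. The integers in $(M,2M]$ are distinct modulo $x_u$, and multiplication by $k$ permutes the residues. So at most $2\eta x_u+1\le5\eta M$ of these integers satisfy the inequality. Given $x_u$, the other indices are thus bad independently, each with probability at most $15\eta\ln2M<1/(46Q)$. The probability that some pair $(u,k)$ has $r$ bad indices is at most
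\[
4Qr\cdot2M\binom{4Qr}{r}(46Q)^{-r}\le 2^r r\,(4e/46)^r<1 .
\]
Fix an outcome with no such pair.

For each $u$, take $4Qa'$ plates of \emph{type} $u$, each of size $x_u$. Add one plate whose size in $(M,2M]$ makes the total divisible by $D$. Then $N=16Q^2ra'+1$. Put $K=8Qra'+2\le N/Q$ and $W=2MK$.

Any $K$ plates include $r+1$ types with at least $a'$ plates each, since otherwise their number would be at most $r\cdot4Qa'+4Qr\cdot a'+1<K$. Let $u$ be one of these types, and let $m=x_u$. Take $a$ plates of each of the other $r$ types, and let $\sigma$ be the size of a uniformly random subset of them. For each $0<k<m$, one of these $r$ types is not bad, so
\[
\bigl|\mathbb E\exp(2\pi\mathrm i k\sigma/m)\bigr|\le\cos(\pi\eta)^a\le\exp(-\eta^2a)\le1/m .
\]
By Fourier inversion, $\sigma$ takes every residue modulo $m$ with positive probability. Also $\sigma\le\tau_0:=2Mra$. Adding at most $a'$ plates of type $u$, we can therefore reach every integer size in $[\tau_0,\tau_0+2M]$.

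Now let $\tau\ge W$ and $s(Y)\ge\tau+W$. Set aside $K$ plates of $Y$. The others have size at least $\tau$, and $\tau\ge\tau_0$. Taking them one at a time, we reach a size in $[\tau-\tau_0-2M,\tau-\tau_0]$. The plates set aside complete this to $\tau$.
\end{proof}

From now on we fix such plates for $Q=\lceil180n^2\rho\rceil$. They depend only on the demands. Let $LD$ be their total size, and put $b=100nNM$. We will use
\begin{equation}\label{eq:const}
Ld_1\ge90n^2W,\qquad W\le MN,\qquad LD\le b/(50n).
\end{equation}

Let $S$ be a set of players and $\Pl$ a set of plates. An \emph{assignment} is a partition $(A_i)_{i\in S}$ of $\Pl$ with $s(A_i)=Ld_i$. Its \emph{pairs} are the $(i,p)$ with $p\in A_i$. For all players and all plates an assignment exists: apply (R) to one player after another, and give the last player the rest.

We view a set $H\subseteq S\times\Pl$ as a bipartite graph. Two players are \emph{neighbors} if at least four plates are adjacent to both. We call $H$ \emph{linked} if the neighbor relation connects all of $S$.

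\subsection{The prices}

The next lemma uses no queries. It prices the plates and sorts the players into groups. Within a group, nobody prefers the plate of another member by more than a tiny amount. A player outside a group strictly dislikes every large set of that group's plates. The second property lets each group rearrange its plates later without consulting the others.

\begin{lemma}\label{le:prices}
Let $e_i(p)\in[-b^{-1},b^{-2}]$ for $i\in S$ and $p\in\Pl$. Suppose that some assignment has $e_i(p)\ge-b^{-2}$ on all its pairs. Then there are an assignment $(A_i)$, numbers $z_i\in[-2/b,2/b]$, a number $\alpha\in[b^{-40nN},b^{-32}]$, and a partition of $S$ into groups with the following properties. Define
\[
h_k(p)=(e_k(p)-z_k)-(e_j(p)-z_j)\qquad(p\in A_j),
\]
and for a group $G$ let $\Pl_G=\bigcup_{j\in G}A_j$ and $H_G=\{(k,p)\in G\times\Pl_G:|h_k(p)|\le\alpha\}$. Then:
\begin{itemize}
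\item[(a)] $H_G$ is linked, and $e_k(p)>-b^{-1}$ for all $(k,p)\in H_G$.
\item[(b)] $h_k(p)<-b^{18}\alpha$ for all $(k,p)\in(G\times\Pl_G)\setminus H_G$.
\item[(c)] If $k\in S\setminus G$, $Y\subseteq\Pl_G$ and $s(Y)\ge Ld_1$, then $\sum_{p\in Y}s_ph_k(p)\le-b^{17}\alpha\,s(Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(A_i)$ maximize $\sum_i\sum_{p\in A_i}s_pe_i(p)$ over all assignments. For $k\ne j$ and $p\in A_j$, call $e_k(p)-e_j(p)$ the \emph{gain} of $k$ on $p$. Let $-\ell_{kj}$ be the largest number such that the plates of $A_j$ with gain at least $-\ell_{kj}$ have total size at least $5W$. Call these plates the \emph{favorites} of $k$ in $A_j$. Consider the complete directed graph on $S$ with arc lengths $\ell_{kj}\in[-2/b,2/b]$.

No cycle has negative length. Otherwise, along each of its arcs $(k,j)$, let $k$ take from $j$ favorites of total size exactly $W$, as (R) allows. This would give a better assignment.

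So the shortest path distances $\dist(k,j)$ are defined and lie in $[-2/b,2/b]$. The function $\Delta(k,j)=\dist(k,j)+\dist(j,k)$ is a pseudometric. Put
\[
z_k=\frac1{|S|}\sum_{u\in S}\dist(u,k),\qquad r_{kj}=\ell_{kj}+z_k-z_j .
\]
The number $r_{kj}$ is the average of the nonnegative numbers $\dist(u,k)+\ell_{kj}-\dist(u,j)$. The term $u=j$ is at least $\Delta(k,j)$, so $r_{kj}\ge\Delta(k,j)/n$. The favorites of $k$ in $A_j$ are the plates with $h_k(p)\ge-r_{kj}$, and those with strict inequality have total size less than $5W$. Hence
\begin{equation}\label{eq:few}
s\bigl(\{p\in A_j:h_k(p)>-\Delta(k,j)/n\}\bigr)<5W .
\end{equation}
We claim that also
\begin{equation}\label{eq:pos}
\sum_{p\in A_j}s_p\max\{h_k(p),0\}\le20W\Delta(k,j).
\end{equation}

To see this, let $F\subseteq A_j$ with $s(F)\le W$, and make three kinds of moves.
\begin{enumerate}
\item Player $k$ takes $F$ from $j$.
\item Along every arc $(u,v)$ of a simple shortest path from $j$ to $k$, player $u$ takes from $v$ favorites of size $W+s(F)$.
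\item Along every arc $(u,v)$ of a simple shortest path from $k$ to $j$, player $u$ takes from $v$ favorites of size $W$.
\end{enumerate}
Each player gives at most once in each kind of move. Since there are favorites of size at least $5W$, property (R) lets us choose all these sets disjoint, in the order listed. Every player's total size is unchanged, so the result is an assignment, and the terms $z_i$ cancel in the change of the objective. The $r$-lengths of the two paths add up to $\Delta(k,j)$. Optimality therefore gives $\sum_{p\in F}s_ph_k(p)\le2W\Delta(k,j)$. By~\eqref{eq:few}, the plates of $A_j$ with $h_k(p)>0$ have size less than $5W$. As $W\ge4M$, they can be partitioned into at most ten sets of size at most $W$. This proves~\eqref{eq:pos}.

There are at most $2nN$ numbers of the form $\Delta(k,j)$ or $|h_k(p)|$. So we can choose $\alpha=b^{-14-18u}$ with $1\le u\le2nN+1$ such that none of them lies in $(\alpha,b^{18}\alpha]$. By the triangle inequality, $\Delta(k,j)\le\alpha$ is then an equivalence relation. Its classes are the groups.

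\emph{Proof of (b).} For $(k,p)\in G\times\Pl_G$, \eqref{eq:pos} and~\eqref{eq:const} give $h_k(p)\le20N\alpha\le b^{18}\alpha$. By the choice of $\alpha$, either $|h_k(p)|\le\alpha$ or $h_k(p)<-b^{18}\alpha$.

\emph{Proof of (c).} Let $\Delta_0=\min_{j\in G}\Delta(k,j)>b^{18}\alpha$. Then $\Delta_0\le\Delta(k,j)\le2\Delta_0$ for all $j\in G$. By \eqref{eq:few}, \eqref{eq:pos} and~\eqref{eq:const},
\[
\sum_{p\in Y}s_ph_k(p)\le40nW\Delta_0-\bigl(s(Y)-5nW\bigr)\frac{\Delta_0}n\le-\frac{\Delta_0}{2n}\,s(Y)\le-b^{17}\alpha\,s(Y).
\]

\emph{Proof of (a).} Let $k,j\in G$. Shortest paths from $k$ to $j$ and back form a closed walk of $r$-length at most $\alpha$. All its vertices lie in $G$, and each of its arcs $(u,v)$ has $r_{uv}\le\alpha$. There are at least $5W/(2M)\ge4$ favorites of $u$ in $A_v$. They have $h_u(p)\ge-\alpha$ and $h_v(p)=0$, so by (b) they are adjacent in $H_G$ to both players. Thus $H_G$ is linked.

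Finally put $\varepsilon=b^{-2}$. Comparison with the assignment in the hypothesis gives
\[
\sum_j\sum_{p\in A_j}s_p(\varepsilon-e_j(p))\le4MN\varepsilon .
\]
All terms are nonnegative, so $e_j(p)\ge\varepsilon-4N\varepsilon$ for $p\in A_j$. Every gain is therefore at most $4N\varepsilon$, and every distance is at least $-4nN\varepsilon$. For $k,j\in G$ it follows that $z_j-z_k\le\dist(k,j)\le\alpha+4nN\varepsilon$. If $(k,p)\in H_G$ and $p\in A_j$, then
\[
e_k(p)=h_k(p)+e_j(p)+z_k-z_j\ge-2\alpha-8nN\varepsilon>-b^{-1}.\qedhere
\]
\end{proof}

\subsection{One round}

Let $B_p$ be the piece currently on plate $p$, and write $v_i(p)=\mu_i(B_p)/s_p$.

\begin{definition}
A \emph{position} consists of a set $S$ of players, a set $\Pl$ of plates carrying disjoint pieces, a nonempty \emph{residue} $R$ disjoint from these pieces, \emph{thresholds} $t_i$ for $i\in S$, and a graph $H\subseteq S\times\Pl$, such that:
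\begin{itemize}
\item[(P1)] $H$ is linked and contains all pairs of some assignment;
\item[(P2)] $|v_i(p)-t_i|\le b^{-8}\mu_i(R)$ for $(i,p)\in H$;
\item[(P3)] $v_i(p)\le t_i-2\mu_i(R)$ for $(i,p)\in(S\times\Pl)\setminus H$.
\end{itemize}
To \emph{solve} it is to add all of $R$ to the plates and to choose an assignment $(A_i)$ contained in $H$, so that the pieces $X_i=\bigcup_{p\in A_i}B_p$ are envy-free among $S$. The initial contents of each plate must stay on it.
\end{definition}

The protocol starts with all players, all plates empty, $R=[0,1]$, $t_i=0$ and the complete graph $H$. A solution of this position is an envy-free division.

\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
\textbf{Envy-free division with unequal shares}
\begin{enumerate}
\item \emph{Align.} Top up the plates from $R$ so that values and thresholds agree exactly along a spanning tree of $H$.
\item \emph{Spread.} One player cuts the rest of $R$ in proportion to the plate sizes. If no discrepancy is found, put these pieces on the plates and stop.
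\item \emph{Collect.} Form a \emph{purse} $U\subseteq R$ that is large compared to the errors, and arrange that some cycle of $H$ cannot be tight.
\item \emph{Pay.} Apply Lemma~\ref{le:prices}. Pay the plates from $U$, keeping a small share of $U$ as the residue of each group.
\end{enumerate}
Solve the position of each group recursively.
\end{minipage}}
\end{center}

Given a purse $U$ and thresholds $t'_i$, define the \emph{errors}
\[
\bar e_i(p)=\frac{v_i(p)-t'_i}{\mu_i(U)} .
\]
The \emph{twist} of a cycle $i_1,p_1,i_2,p_2,\dots,i_m,p_m,i_{m+1}=i_1$ in $H$ is
\[
\Bigl|\sum_{l=1}^m\bigl(\bar e_{i_l}(p_l)-\bar e_{i_{l+1}}(p_l)\bigr)\Bigr| .
\]
It does not change if we add to $\bar e_i(p)$ a term depending only on $i$, or only on $p$. So no choice of prices makes all edges of a twisted cycle tight. The next lemma describes Steps 1--3.

\begin{lemma}\label{le:round}
From any position, with $O(n^2N\log b)$ cuts, we can do one of two things. Either we solve the position, or we find a nonempty piece $U\subseteq R$, add $R\setminus U$ to the plates, and find thresholds $t'_i$ such that:
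\begin{itemize}
\item[(A)] $\bar e_i(p)\le b^{-2}$ for all $(i,p)\in H$, and $\bar e_i(p)\ge-b^{-2}$ on the pairs of an assignment contained in $H$;
\item[(B)] some cycle of $H$ has twist at least $b^{-14}$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix an assignment $(A_i)$ contained in $H$. All shares in this proof have precision $\beta=b^{-20}$. Since $H$ is linked, numbers indexed by $S$ whose range has length $x$ differ by at least $x/n$ on some two neighbors.

\medskip\noindent\textbf{Step 1.}
In this step normalize $\mu_i(R)=1$, and put $\varepsilon=b^{-8}$. Split $R$ into $|\Pl|$ equal shares, one for each plate. For any player $i$ and any $0\le x\le1/(2N)$, Lemma~\ref{le:split} cuts from such a share a \emph{payment} worth exactly $x$ to $i$ and $x\pm3\beta$ to everybody.

The graph $H$ is connected. Take a spanning tree rooted at a player $c$, set $t'_c=t_c+3n\varepsilon$, and descend the tree. Suppose $t'_i$ is defined and $p$ is a child of $i$. Add to plate $p$ a payment from its share that is worth exactly $x=s_p(t'_i-v_i(p))$ to $i$. For each child $k$ of $p$, define $t'_k$ as the new value of $v_k(p)$.

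By (P2), $t'_k-t_k$ differs from $t'_i-t_i$ by at most $3\varepsilon$. Hence $3\varepsilon\le t'_i-t_i\le6n\varepsilon$ for all $i$, and each $x$ lies in $[0,14nM\varepsilon]$, so the payments are possible. Now $v_i(p)=t'_i$ on every tree edge. The unused part $R'$ of $R$ is worth at least $1/2$ to everybody, and
\begin{equation}\label{eq:theta}
\theta_i:=\max_{p:(i,p)\in H}|v_i(p)-t'_i|\le7n\varepsilon\le b^{-7}\mu_i(R').
\end{equation}

\medskip\noindent\textbf{Step 2.}
Player $c$ cuts $R'$ into pieces $Y_p$, $p\in\Pl$, with $\mu_c(Y_p)$ proportional to $s_p$. Think of $Y_p$ as $s_p$ consecutive \emph{units} of equal value to $c$. Only a few units are actually cut out.

For each $i\in S$, we find a unit that she values at least $\max_p\mu_i(Y_p)/s_p$. We start with a maximizing $Y_p$, repeatedly cut the current run of units into near-halves, and keep the half with the larger average. This takes $O(\log M)$ cuts. Likewise we find a unit that she values at most $\min_p\mu_i(Y_p)/s_p$. We cut out further units until every $Y_p$ contains at least three. Let $\Un$ be the set of all these units.

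Let $u_i$ and $u_i+\delta_i$ be the least and greatest values of $\mu_i$ on $\Un$. Then
\begin{equation}\label{eq:layer}
u_i\le\mu_i(Y_p)/s_p\le u_i+\delta_i\qquad(p\in\Pl).
\end{equation}
Suppose all $\theta_i$ and $\delta_i$ are zero, and add each $Y_p$ to plate $p$. Then $v_i(p)=t'_i+u_i$ on $H$, and $v_i(p)$ is smaller off $H$ by (P3). So $(A_i)$ solves the position. From now on, assume that they are not all zero.

\medskip\noindent\textbf{Step 3.}
Say that \emph{(A$'$) holds} if (A) holds with $10b^{-3}$ in place of $b^{-2}$. Call a piece $V\subseteq U$ \emph{contested} if the ratios $\mu_i(V)/\mu_i(U)$, $i\in S$, have a range of length at least $b^{-10}$.

\emph{Claim. If (A$'$) holds and we have a contested piece $V$, then we can achieve (A) and (B).}

Let $V'$ be a $b^{-3}$-share of $V$, and use $U'=U\setminus V'$ as the purse. The ratios $y_i=\mu_i(V')/\mu_i(U)$ have range at least $b^{-13}/2$. So do the ratios $\mu_i(V')/\mu_i(U')=y_i/(1-y_i)$. The latter differ by at least $b^{-13}/(2n)$ on some neighbors $k,j$. Let $p,p'$ be two plates adjacent to both. We may put $V'$ on $p$ or on $p'$. For the cycle $k,p,j,p'$, the signed sums defining the twist in these two options differ by at least
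\[
\frac{b^{-13}}{2n}\Bigl(\frac1{s_p}+\frac1{s_{p'}}\Bigr)\ge\frac{b^{-13}}{2nM}.
\]
So one option gives twist at least $b^{-14}$. Since $y_i\le2b^{-3}$, both options satisfy (A). This proves the claim.

\smallskip\emph{Case 1: $\delta_i\ge b^{-9}\mu_i(R')$ for some $i$.}
Take $U=R'$. Then (A$'$) holds by~\eqref{eq:theta}. The best and worst units for $i$ have equal value to $c$, so one of them is contested. Apply the claim.

\smallskip
If Case 1 does not apply, add each $Y_p$ to plate $p$ and increase $t'_i$ by $u_i$. Now $|v_i(p)-t'_i|\le\theta_i+\delta_i$ on $H$. Put
\[
\nu_i=\max\{b^6\theta_i,\;b^8\delta_i\}.
\]
By~\eqref{eq:theta} and the failure of Case 1, $\nu_i\le\mu_i(R')/b$. By~\eqref{eq:layer} and~\eqref{eq:const}, $u_i\ge\mu_i(R')/s(\Pl)-\delta_i\ge\mu_i(R')/b$. So every player $i\in S$ can mark a prefix of value $\nu_i$ in every unit of $\Un$.

Let $m>0$ be the largest value that $c$ assigns to any marked prefix. The \emph{tip} of a unit in $\Un$ is its prefix of value $m$ to $c$. As the players are hungry, every player $i$ values every tip at least $\nu_i$. Moreover, some player $i^*$ values some tip at exactly $\nu_{i^*}>0$.

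\smallskip\emph{Case 2: $\mu_i(T)>(1+b^{-3})\mu_i(T')$ for some player $i$ and tips $T,T'$.}
For $l\in S$ put $x_l=\mu_l(T)/\mu_l(T\cup T')$. Let $j$ minimize and $k$ maximize $x_l$. Since $x_c=1/2$, we have $x_k-x_j\ge b^{-3}/5$.

By at most two swaps of units of $\Un$, bring $T$ to a plate $p\in A_j$ and $T'$ to a plate $p'\in A_k$. This changes each $v_l(\cdot)$ by at most $2\delta_l$. Remove $T$ and $T'$ from these plates. Split each of them into shares with fractions $x_j$, $1-x_k$ and $x_k-x_j$. Put the first shares on $p$ and the second shares on $p'$, and let the third shares form $U$.

Measured in multiples of $\mu_l(T\cup T')$, the removal and the return change player $l$'s value of plate $p$ by $x_j-x_l\pm\beta$, and of plate $p'$ by $x_l-x_k\pm\beta$. Up to $\beta$, these changes are nonpositive for everybody and zero for the respective owners. Furthermore,
\[
\mu_l(U)\ge\tfrac16b^{-3}\mu_l(T\cup T')\ge\tfrac13b^{-3}\nu_l,
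\qquad \theta_l+3\delta_l\le2b^{-6}\nu_l\le6b^{-3}\mu_l(U).
\]
Hence (A$'$) holds. Finally $\mu_l(U\cap T)/\mu_l(U)=x_l\pm20b^3\beta$, so $U\cap T$ is contested. Apply the claim.

\smallskip\emph{Case 3: each player values all tips within a factor $1+b^{-3}$.}
Let $a_i\ge\nu_i$ be player $i$'s least value of a tip. Let $Z^+$ and $Z^-$ be a best and a worst unit of $\Un$ for $i^*$. On each plate $p$ choose a unit of $\Un$ other than these two, and remove an $s_p/(2M)$-share $V_p$ of its tip. Let $U=\bigcup_pV_p$, and decrease $t'_i$ by $a_i/(2M)$. Then
\[
\frac{\mu_i(V_p)}{s_p}=\frac{a_i}{2M}\pm b^{-3}a_i,\qquad \mu_i(U)\ge a_i,\qquad \mu_{i^*}(U)\le2N\nu_{i^*}.
\]
So $|\bar e_i(p)|\le2b^{-3}$ on $H$, and (A$'$) holds. If some $V_p$ is contested, apply the claim. Assume that none is.

Suppose first that $\nu_{i^*}=b^6\theta_{i^*}$. An edge attaining $\theta_{i^*}$ is not a tree edge, so it closes a cycle with the tree. With the plate values at the end of Step 1 and the present purse, this cycle has twist
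\[
\theta_{i^*}/\mu_{i^*}(U)\ge b^{-6}/(2N)\ge3b^{-7}.
\]
By~\eqref{eq:layer}, adding the pieces $Y_p$ changed the twist by at most $\sum_i\delta_i/\mu_i(U)\le nb^{-8}$. Removing the uncontested pieces $V_p$ changed it by at most $nb^{-10}$. So (B) holds.

Otherwise $\nu_{i^*}=b^8\delta_{i^*}$. The number $(\mu_i(Z^+)-\mu_i(Z^-))/\mu_i(U)$ is zero for $i=c$, and at least $b^{-8}/(2N)\ge b^{-9}$ for $i=i^*$. So it differs by at least $b^{-9}/n$ on some neighbors $k,j$. Among the plates adjacent to both, choose two, $p$ and $p'$, that carry neither $Z^+$ nor $Z^-$. Choose an intact unit $Z\in\Un$ on $p$. For some $Z'\in\{Z^+,Z^-\}$, the number $(\mu_i(Z')-\mu_i(Z))/\mu_i(U)$ differs by at least $b^{-9}/(2n)$ between $i=k$ and $i=j$. Swapping $Z$ and $Z'$ thus changes the signed sum of the cycle $k,p,j,p'$ by at least $b^{-9}/(4nM)$. So (B) holds before or after the swap. The swap changes each error by at most $b^{-8}$, so (A) holds in both states.

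\smallskip
Only parts of $R$ were moved. We used Lemma~\ref{le:split} once with at most $N$ parts and $O(N)$ times with at most three parts. There were $O(nN+n\log M)$ other cuts. This gives the stated bound.
\end{proof}

\subsection{Correctness and the number of queries}

\begin{theorem}\label{th:correct}
The protocol solves every position in at most $|H|$ rounds, counted over all recursive calls.
\end{theorem}

\begin{proof}
We use induction on $|H|$. If Lemma~\ref{le:round} solves the position, we are done. Otherwise it provides $U$ and $t'$, and we carry out Step 4.

First consider a pair $(i,p)\notin H$. All additions came from $R$, so (P3) gives $v_i(p)\le t_i-\mu_i(R)$. Any plate $p'$ adjacent to $i$ has only grown, so (P2) and (A) give
\[
t_i-b^{-8}\mu_i(R)\le v_i(p')\le t'_i+b^{-2}\mu_i(U).
\]
As $U\subseteq R$, it follows that $\bar e_i(p)\le-1/2$.

We may therefore apply Lemma~\ref{le:prices} to $e_i(p)=\max\{\bar e_i(p),-b^{-1}\}$. By (a), every $H_G$ is contained in $H$, and $e=\bar e$ on $H_G$. The twist of a cycle in $H_G$ can thus be computed from $h$ instead of $\bar e$, and it is at most $2n\alpha<b^{-14}$. The graphs $H_G$ are vertex-disjoint, so some edge of the cycle in (B) belongs to none of them. Hence
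\begin{equation}\label{eq:progress}
\sum_G|H_G|\le|H|-1 .
\end{equation}

Split $U$ with precision $\alpha$ into a $b^9\alpha$-share $R_G$ for each group and an $f_p$-share for each plate, where
\[
f_p=s_p\bigl(y+z_j-e_j(p)\bigr)\qquad(p\in A_j)
\]
and $y$ makes all fractions sum to $1$. We have $|z_j-e_j(p)|\le3/b$ and $s(\Pl)\le b/(50n)$. So $y\,s(\Pl)\ge1/2$, whence $y\ge3/b$ and $f_p\ge0$. Add each $f_p$-share to its plate, and set $t''_k=t'_k+(y+z_k)\mu_k(U)$. Then
\begin{equation}\label{eq:paid}
\frac{v_k(p)-t''_k}{\mu_k(U)}\le h_k(p)+\alpha\ \text{ on }S\times\Pl,
\qquad
\frac{v_k(p)-t''_k}{\mu_k(U)}\ge h_k(p)-\alpha\ \text{ on each }H_G .
\end{equation}
Also $\mu_k(R_G)=(b^9\pm1)\alpha\,\mu_k(U)$ for all $k\in S$.

Each group $G$, together with $\Pl_G$, $R_G$, $t''$ and $H_G$, is a position. Property (P1) follows from (a) and from $h_j(p)=0$ for $p\in A_j$. Property (P2) follows from~\eqref{eq:paid}, since $2\le b^{-8}(b^9-1)$. Property (P3) follows from (b) and~\eqref{eq:paid}, since $b^{18}-1\ge2(b^9+1)$. By induction we solve all these positions. By~\eqref{eq:progress}, the total number of rounds is at most $|H|$.

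All of $R$ is now on the plates, the combined assignment lies in $H$, and there is no envy within a group. It remains to compare players $k\in G$ and $j\in G'\ne G$. Player $k$ holds only plates adjacent to her in $H_G$, and these have only grown since Step 4. So
\[
\frac{\mu_k(X_k)}{Ld_k}\ge t''_k-2\alpha\,\mu_k(U).
\]
Player $j$ holds a subset of $\Pl_{G'}$ of size $Ld_j$, enlarged by part of $R_{G'}$. By (c) and~\eqref{eq:paid},
\[
\frac{\mu_k(X_j)}{Ld_j}\le t''_k+(-b^{17}+1+2b^9)\,\alpha\,\mu_k(U).
\]
Thus $k$ does not envy $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The initial position has $|H|=nN$. Step 4 is one application of Lemma~\ref{le:split}, with at most $N+n$ parts and $\log(1/\alpha)=O(nN\log b)$. A round therefore makes $O(n^3N^2\log b)$ cuts, and the protocol asks $O(n^5N^3\log b)$ queries. Since $n\le\rho\le D$, we have $\log b=O(\log D)$ and $N=O(n^8\rho^4\log^5D)$. The total is $O(n^{29}\rho^{12}\log^{16}D)$.
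\end{proof}

We have not tried to optimize the exponents. The theorem bounds queries only: the plate sizes and the optimal assignment in Lemma~\ref{le:prices} may be found by exhaustive search.

\section{The lower bound}\label{sec:lower}

We now show why $\rho$ appears in Theorem~\ref{th:main}. The idea is to place the measure of the smallest player exactly between those of the two largest. A parity obstruction forces a small error into her piece. One of the large players must then collect a proportionally larger error, and this takes many intervals.

\begin{theorem}\label{th:lower}
Let $n\ge3$. If a deterministic protocol always finds an envy-free division with at most $q$ queries, then $2q+1\ge d_{n-1}/(8d_1)$.
\end{theorem}

\begin{proof}
Put $A=D/(2d_1)$, and let $\delta>0$ be sufficiently small in terms of $q$ and $D$. For $\omega\in(0,1)$, the function
\[
g_\omega(x)=\delta\bigl(Ax-\lfloor Ax+\omega\rfloor\bigr)
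\]
is bounded by $\delta$ in absolute value and has jumps of height $\delta$. Obtain $F_\omega$ from it by interpolating linearly within distance $\delta$ of each jump. Then $|F_\omega|\le\delta$ and $|F'_\omega|\le1/2$. Let $f$ be the signed measure with density $F'_\omega$, and let $\lambda$ be Lebesgue measure. Set $\mu_{n-1}=\lambda+f$, $\mu_n=\lambda-f$, and $\mu_i=\lambda$ for $i\le n-2$.

The adversary keeps an interval $\Omega$ of possible values of $\omega$. To \emph{protect} a point $z$, she shrinks $\Omega$ so that for no $\omega\in\Omega$ is there a jump within $2\delta$ of $z$. On $[z-\delta,z+\delta]$, the functions $F_\omega=g_\omega$ are then the same for all $\omega\in\Omega$. The excluded values form an arc of length $4A\delta$ modulo $1$. For small $\delta$, she can thus keep a third of $\Omega$ in each of $2q+2$ protections.

She protects $0$, $1$ and the points named in each query. The answer $y$ to a cut query solves $y+\sigma F_\omega(y)=z$ for a known $z$ and a known $\sigma\in\{0,1,-1\}$. So $|y-z|\le\delta$, and she protects $z$ too. All answers are then the same for all remaining $\omega$. Fix one such $\omega$.

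The points in the transcript cut the cake into at most $2q+1$ cells. Give each cell wholly to one player who holds a part of it of positive length in the output. The resulting division $X$ is envy-free. Indeed, the transcript does not change if every player's value of each cell is concentrated almost entirely on the chosen part. The output is envy-free for all these profiles, and its values tend to those of $X$.

Since $F_\omega=g_\omega$ at the endpoints of all cells,
\[
f(X_j)\in\delta\bigl(A\lambda(X_j)+\mathbb Z\bigr),\qquad|f(X_j)|\le2\delta(2q+1).
\]
Put $m_j=\lambda(X_j)/d_j$, $\varphi_j=f(X_j)/d_j$ and $\Phi=2\delta(2q+1)/d_{n-1}$. Then $|\varphi_{n-1}|,|\varphi_n|\le\Phi$. Envy-freeness gives $m_1=\dots=m_{n-2}$ and
\[
0\le m_1-m_{n-1}\le\varphi_{n-1}-\varphi_1,\qquad 0\le m_1-m_n\le\varphi_1-\varphi_n .
\]
Hence $|\varphi_1|\le\Phi$, and $0\le m_1-m_j\le2\Phi$ for all $j$. As $\sum_jd_jm_j=1$, we get
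\[
A\lambda(X_1)=Dm_1/2\in[\tfrac12,\tfrac12+D\Phi]\subseteq[\tfrac12,\tfrac34]
\]
for small $\delta$. Thus $|f(X_1)|\ge\delta/4$, and so $\delta/(4d_1)\le\Phi$. This is the claimed inequality.
\end{proof}

Two questions remain open. If one player is entitled to almost the whole cake, then $\rho$ can be far larger than $d_{n-1}/d_1$, and we do not know whether the latter can replace $\rho$ in Theorem~\ref{th:main}. For a fixed number of comparable shares, our bound is polynomial in $\log D$, while the lower bound of~\cite{BM} is of order $\log\log D$.

\end{document}
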